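# D-branes with arbitrary constant flux from D-instantons in the hybrid formalism

Claude

*Autonomous unpublished manuscript*

## Abstract

In the hybrid formalism of the superstring, a D3-brane has been built from infinitely many D-instantons only for a self-dual field strength, and only up to normalization. We remove both restrictions. A matrix Wilson loop with a local spin coupling, which we give in closed form, turns the D-instanton into a D1- or D3-brane with any constant flux and with the Born–Infeld tension. We prove that N=2 world-sheet supersymmetry allows no other fermionic factor in the boundary state, except that of the antibrane. The construction also holds in a constant self-dual graviphoton background. There the nonanticommutativity depends on the flux, and it is reproduced by Clifford-valued D-instanton matrices. We also extend the flat-space construction to all D$p$-branes in the pure spinor formalism.

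## 1. Introduction

A constant two-form field on a D-brane makes the coordinates of the open string end points noncommutative [1]. This has a simple explanation: the brane is made of infinitely many lower-dimensional branes, and its coordinates are their position matrices. Ishibashi established this picture with boundary states, both in the bosonic string and in the NSR superstring [2]. The same method gives the Seiberg–Witten map [3], and constructions of this type also reproduce the tension [4].

A constant self-dual graviphoton has an analogous effect on the fermionic coordinates of superspace [5, 6, 7]. Since it is a RR field, it is best treated in the hybrid formalism [8]. Amemiya, Araki and Katagiri [9] proposed that this deformation also has a matrix explanation. They obtained the boundary conditions of a D3-brane with self-dual flux from D-instantons in flat space, using fermionic matrices and zero-mode insertions. They left two problems open. One is general flux, for which they expected to need currents that are not free fields. The other is the graviphoton background itself.

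Some ingredients are known. Benakli, Berkovits, Daniel and Lize [10] found the hybrid boundary conditions for a general constant flux, in which the fermions are glued by a Lorentz rotation, and a non-minimal boundary action that imposes them. The corresponding pure spinor boundary states were constructed in [11]. Ooguri and Vafa [5] showed that, on a brane without flux, a Clifford-valued gluino compensates the graviphoton. These papers do not build the brane from lower-dimensional ones.

In this paper we solve both problems of [9]. The dotted fermions form a free system, so no interacting current is needed for general flux. The price is a spin coupling that is nonlinear in the commutator of the matrices. We show that this coupling is forced, by classifying all admissible fermionic factors without assuming that they are Gaussian.

Section 2 recalls the bosonic construction. Section 3 contains the hybrid construction and its uniqueness. Section 4 treats the graviphoton background, and section 5 the pure spinor formalism. We summarize in section 6.

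## 2. D$p$-brane from D$(p-2k)$-branes in the bosonic string

In this section we recall the construction of [2]. The result is known, but we need it with every factor in place. We start from D-instantons, since additional Neumann directions would be spectators.

We work in Euclidean space with $\alpha'=2$. The oscillators of $y^m$ obey $[\alpha^m_l,\alpha^n_j]=l\,\delta^{mn}\delta_{l+j,0}$, and likewise with tildes, and $\alpha_0=\tilde\alpha_0=p$. Put
$$
P_l=\tfrac12(\alpha_l+\tilde\alpha_{-l}),\qquad D_l=\alpha_l-\tilde\alpha_{-l},\qquad [D^m_l,P^n_j]=l\,\delta^{mn}\delta_{l+j,0}.
\tag{2.1}
$$
The $P_l$ commute with each other, and $P(\sigma)=\frac1{2\pi}\sum_lP_le^{il\sigma}$ is the momentum density. A D-instanton at the origin is
$$
|B_y\rangle=\exp\Big(\sum_{l>0}\frac1l\,\alpha_{-l}\cdot\tilde\alpha_{-l}\Big)|y_0=0\rangle,\qquad D_l|B_y\rangle=0 .
\tag{2.2}
$$

Take Hermitian matrices with
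$$
[X^m,X^n]=4\pi i\,\vartheta^{mn},
\tag{2.3}
$$
where $\vartheta$ is real, antisymmetric and of rank $2k$. They act irreducibly on $L^2(\mathbb R^k)$ and vanish along the kernel of $\vartheta$. A subscript $\parallel$ refers to the image of $\vartheta$, and we put $\mathcal F=\vartheta_\parallel^{-1}$. The configuration is described by acting on (2.2) with
$$
W_X={\rm Tr\,P}\exp\Big(-i\int_0^{2\pi}d\sigma\,P_m(\sigma)X^m\Big).
\tag{2.4}
$$

We define Wilson loops as follows. Choose a smooth, compactly supported function $r\ge0$ with $r(0)=1$, and multiply the $l$-th Fourier mode of each field in the exponent by $r(\epsilon|l|)^{1/2}$. Cancel the divergence by a factor $e^{\mu/\epsilon}$, which is a constant counterterm in the boundary Lagrangian. Then let $\epsilon\to0$ in each Fock component. The result is
$$
W_X|B_y\rangle=\mathcal N\,\hat R\,|B_y\rangle,\qquad R=\frac{1-\vartheta}{1+\vartheta},\qquad
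\mathcal N=\frac{\sqrt{\det(1+\mathcal F)}}{(4\pi^2\alpha')^k}\,(2\pi)^{2k}\delta^{2k}(p_\parallel).
\tag{2.5}
$$
Here $\hat R$ fixes the oscillator vacuum and rotates the left-movers, $\hat R^{-1}\alpha_l\hat R=R\alpha_l$ for $l\neq0$.

To derive (2.5), note that a connection $\mathcal A(\sigma)$ with central commutators satisfies
$$
{\rm P}\exp\int\mathcal A=\exp\Big(\int\mathcal A+\frac12\int_{\sigma>\sigma'}[\mathcal A(\sigma),\mathcal A(\sigma')]\Big).
\tag{2.6}
$$
For Fourier series without zero modes,
$$
\int_{\sigma>\sigma'}u(\sigma)v(\sigma')=2\pi\sum_{l\ne0}\frac{u_{-l}v_l}{il}.
\tag{2.7}
$$
The trace of $e^{-ip\cdot X}$ is a delta function, which removes $P_0$ from the second term of (2.6). Suppressing the cutoff, we get
$$
W_X=\frac{(2\pi)^{2k}\delta^{2k}(p_\parallel)}{(8\pi^2)^k\sqrt{\det\vartheta_\parallel}}\;e^{\Omega},\qquad
\Omega=-2\sum_{l>0}\frac1l\,P_{-l}\,\vartheta\,P_l .
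\tag{2.8}
$$
Since $e^\Omega D_le^{-\Omega}=D_l+2\vartheta P_l$, the new state obeys $\alpha_l=R\tilde\alpha_{-l}$. This fixes it up to its vacuum coefficient.

In the representation where the $P_l$ are diagonal, $|B_y\rangle$ is a constant and the vacuum is $\prod_{l>0}\exp(-2P_{-l}\cdot P_l/l)$. A Gaussian integral shows that level $l$ multiplies the vacuum coefficient by $e^{-h(\epsilon l)}$, where $h(x)=\log\det(1+r(x)\vartheta)$. The Euler–Maclaurin formula gives
$$
\sum_{l>0}h(\epsilon l)=\frac1\epsilon\int_0^\infty h\,dx-\frac12h(0)+O(\epsilon).
\tag{2.9}
$$
The finite factor is therefore $\sqrt{\det(1+\vartheta)}$ for every choice of $r$, as in [12]. Using $\det(1+\vartheta)=\det\vartheta_\parallel\,\det(1+\mathcal F)$, we obtain (2.5).

The conditions on this state read $(1+\mathcal F)\alpha_l+(1-\mathcal F)\tilde\alpha_{-l}=0$ in the $\parallel$ directions. They describe a D$(2k-1)$-brane with flux $\mathcal F=2\pi\alpha'F$. The factor $(2\pi)^{2k}\delta^{2k}(p_\parallel)$ integrates the position over its world-volume, and $(4\pi^2\alpha')^{-k}$ is the standard ratio of tensions.

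## 3. D1- and D3-branes from D-instantons in the hybrid formalism

In this section we construct the D1- and D3-branes with arbitrary constant flux, and then show that the construction is unique.

We use the chiral variables of [7]. The left-moving free fields are $\partial y^m$, two fermionic pairs $(\theta^\alpha,q_\alpha)$ and $(\bar\theta^{\dot\alpha},\bar d_{\dot\alpha})$ of weights $(0,1)$, and a chiral boson $\rho$. A $c=9$ N=2 theory, labelled by a subscript 6, describes the compact space. Right-movers carry a tilde. We collect the fermions as
$$
\psi^a=(\theta^\alpha,\bar\theta^{\dot\alpha}),\qquad \chi_a=(q_\alpha,\bar d_{\dot\alpha}),\qquad \{\chi_{a,l},\psi^b_j\}=\delta_a^b\,\delta_{l+j,0}.
\tag{3.1}
$$

The N=2 generators are $J=J_\rho+J_6$, the total stress tensor $T$, and
$$
G^+=e^{\rho}\,dd+G_6^+,\qquad G^-=e^{-\rho}\,\bar d\bar d+G_6^- .
\tag{3.2}
$$
Here $dd=d^\alpha d_\alpha$, and $d_\alpha$ is a linear combination of $q_\alpha$, $(\sigma_m\bar\theta)_\alpha\partial y^m$ and $\bar\theta\bar\theta\,\partial\theta_\alpha$ with nonzero coefficients. Wick's theorem gives
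$$
dd=c_1\,qq+c_2\,q\sigma_m\bar\theta\,\partial y^m+\bar\theta\bar\theta\,(c_3T_y+c_4\mathcal T)+\Delta(\bar\theta),\qquad
\mathcal T=-:\!q_\alpha\partial\theta^\alpha\!: .
\tag{3.3}
$$
The $c_i$ are nonzero constants, and $T_y$ is the stress tensor of $y$. The contractions produce $\Delta$, a Lorentz scalar made only of $\bar\theta$ and its derivatives. We will need nothing more about $dd$.

The D-instanton state is a product $|B\rangle_{-1}=|B_y\rangle|B_f\rangle|B_{\rm int}\rangle$, as in [9]. With $\Gamma={\rm diag}(-1,-1,1,1)$, the fermionic factor is annihilated by
$$
E_l=\psi_l-\Gamma\tilde\psi_{-l},\qquad K_l=\chi_l+\Gamma\tilde\chi_{-l}.
\tag{3.4}
$$
The factor $|B_{\rm int}\rangle$ belongs to $\rho$ and the compact space, and we never change it. The state preserves four space-time supercharges. It also obeys the N=2 conditions
$$
(\mathcal G_l-\varepsilon_{\mathcal G}\,\tilde{\mathcal G}_{-l})|B\rangle_{-1}=0,\qquad \mathcal G=T,\ G^\pm,\ J,
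\tag{3.5}
$$
with fixed phases $\varepsilon_{\mathcal G}$.

Let us describe the state that we want to reach. Take $\sigma_m=(i\tau_1,i\tau_2,i\tau_3,1)$ and $\bar\sigma_m=\sigma_m^\dagger$, where the $\tau_i$ are the Pauli matrices. A pair $(A,\bar A)\in SU(2)\times SU(2)$ covers $R$ if $A\,v^m\sigma_m\,\bar A^{-1}=(Rv)^m\sigma_m$ for all $v$. By a rotation we may assume that the only independent entries of $\vartheta$ are
$$
\vartheta^{12}=\tan\phi_1,\qquad \vartheta^{34}=\tan\phi_2,\qquad |\phi_i|<\pi/2 .
\tag{3.6}
$$
Then $R=e^\omega$ with $\omega^{12}=-2\phi_1$ and $\omega^{34}=-2\phi_2$. The spinor generators of $\omega$ are $\frac14\omega^{mn}\sigma_m\bar\sigma_n$ and $\frac14\omega^{mn}\bar\sigma_m\sigma_n$. So $R$ is covered by
$$
A=e^{-i(\phi_1+\phi_2)\tau_3},\qquad \bar A=e^{-i(\phi_1-\phi_2)\tau_3}.
\tag{3.7}
$$
Write $\mathbf A=A\oplus\bar A$. Let $\hat{\mathbf A}$ be the corresponding rotation of the left-moving fermions, so that $\hat{\mathbf A}^{-1}\psi_l\hat{\mathbf A}=\mathbf A\psi_l$ and $\hat{\mathbf A}^{-1}\chi_l\hat{\mathbf A}=\mathbf A^{-T}\chi_l$. Define
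$$
|B\rangle_{\mathcal F}=\mathcal N\,\hat R\,\hat{\mathbf A}\,|B\rangle_{-1}.
\tag{3.8}
$$
On this state
$$
\alpha_l=R\,\tilde\alpha_{-l},\qquad \psi_l=\mathbf A\Gamma\,\tilde\psi_{-l},\qquad \chi_l=-\mathbf A^{-T}\Gamma\,\tilde\chi_{-l}.
\tag{3.9}
$$
These are the closed string form of the rotated boundary conditions of [10]. They describe a D1-brane if $\vartheta$ has rank two, and a D3-brane if it has rank four. Degenerate fluxes are the limits $|\phi_i|\to\pi/2$, in which (3.8) is continuous. For example, $\phi_1=\phi_2=\pi/2$ gives $R=-1$ and $\mathbf A\Gamma=1$, the D3-brane without flux.

The state (3.8) obeys (3.5) exactly. Indeed, $\mathcal N$ sets $p_\parallel=0$, so $Rp=p$. On such states $\hat R\hat{\mathbf A}$ rotates all left-moving modes of $\partial y,\psi,\chi$, including $\alpha_0$, by one element of Spin(4). The left-moving generators are normal-ordered Lorentz scalars that contain $y$ only through $\partial y$. They therefore commute with $\hat R\hat{\mathbf A}$ and with $\mathcal N$, and so do the right-moving ones. In the same way, the four supercharges preserved by the D-instanton are rotated into four that annihilate $|B\rangle_{\mathcal F}$.

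### 3.1 Boundary state for the matrix configuration

The fermionic analogues of $P_l$ are
$$
\eta_l=\tfrac12(\psi_l+\Gamma\tilde\psi_{-l}),\qquad \zeta_l=\tfrac12(\chi_l-\Gamma\tilde\chi_{-l}).
\tag{3.10}
$$
They all anticommute with each other, and $\{E^a_l,\zeta_{b,j}\}=\{K_{b,l},\eta^a_j\}=\delta^a_b\delta_{l+j,0}$. Let $\eta(\sigma)=\sum_l\eta_le^{il\sigma}$, and define $\zeta(\sigma)$ in the same way.

Our main result is that, for every real $\vartheta$ in (2.3),
$$
\boxed{\;{\rm Tr\,P}\exp\int_0^{2\pi}d\sigma\Big(-iP_mX^m-\frac1\pi\,\zeta\,\mathbf f\,\eta\Big)\,|B\rangle_{-1}=|B\rangle_{\mathcal F}\;}
\tag{3.11}
$$
where $\mathbf f=f\oplus\bar f$ and
$$
f=\frac{\frac12\,\vartheta^{mn}\sigma_m\bar\sigma_n}{1-{\rm Pf}\,\vartheta+\sqrt{\det(1+\vartheta)}},\qquad
\bar f=\frac{\frac12\,\vartheta^{mn}\bar\sigma_m\sigma_n}{1+{\rm Pf}\,\vartheta+\sqrt{\det(1+\vartheta)}} .
\tag{3.12}
$$
Here ${\rm Pf}\,\vartheta=\frac18\epsilon_{mnpq}\vartheta^{mn}\vartheta^{pq}$. The only matrices in (3.11) are the bosonic ones, and there are no zero-mode insertions. To lowest order the second term is $[X^m,X^n]$ times the spin current. Denominators of the type (3.12) are familiar from supersymmetric Born–Infeld theory [13].

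The Wilson loop factorizes as $W_Xe^{S}$, with $S=-2\sum_l\zeta_{-l}\mathbf f\eta_l$. By (2.5), it is enough to show that $e^S|B_f\rangle=\hat{\mathbf A}|B_f\rangle$.

We first check the gluing conditions. In the frame (3.6),
$$
{\rm Pf}\,\vartheta=\tan\phi_1\tan\phi_2,\qquad \sqrt{\det(1+\vartheta)}=\frac1{\cos\phi_1\cos\phi_2},
$$
and the numerators in (3.12) are $i(\tan\phi_1\pm\tan\phi_2)\tau_3$. Multiplying numerators and denominators by $\cos\phi_1\cos\phi_2$, we find
$$
f=i\tau_3\,\frac{\sin(\phi_1+\phi_2)}{1+\cos(\phi_1+\phi_2)}=i\tau_3\tan\frac{\phi_1+\phi_2}2,\qquad
\bar f=i\tau_3\tan\frac{\phi_1-\phi_2}2 .
\tag{3.13}
$$
These are finite, since $|\phi_1\pm\phi_2|<\pi$. Comparison with (3.7) gives
$$
\mathbf A=\frac{1-\mathbf f}{1+\mathbf f}.
\tag{3.14}
$$
On the other hand, $e^S|B_f\rangle$ is annihilated by
$$
e^SE_le^{-S}=E_l+2\mathbf f\eta_l,\qquad e^SK_le^{-S}=K_l-2\mathbf f^T\zeta_l
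\tag{3.15}
$$
for every $l$, including $l=0$. By (3.14), these are the fermionic conditions in (3.9).

It remains to compare the normalizations. For each $l\in\mathbb Z$, the modes $\psi_l,\chi_{-l},\tilde\psi_{-l},\tilde\chi_l$ act on a finite-dimensional space. As its vacuum we take the state annihilated by $\psi_l,\tilde\chi_l$ if $l\ge0$, and by $\chi_{-l},\tilde\psi_{-l}$ if $l<0$. The rotation $\hat{\mathbf A}$ does not change the vacuum coefficient, because $\det\mathbf A=1$.

Represent $\eta_l$ and $\zeta_{-l}$ by multiplication. Then $|B_f\rangle$ is a constant, and the vacuum bra is $\exp(\mp2\zeta_{-l}\eta_l)$, with the upper sign for $l\ge0$. The Berezin integral shows that mode $l$ multiplies the vacuum coefficient by $\det(1\pm r(\epsilon|l|)\mathbf f)$. By (3.13) this is positive and independent of the sign. Writing it as $e^{h_f(\epsilon|l|)}$ and using (2.9), we obtain
$$
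\sum_{l\in\mathbb Z}h_f(\epsilon|l|)=\frac2\epsilon\int_0^\infty h_f\,dx+O(\epsilon).
\tag{3.16}
$$
The zero mode has cancelled the finite part of the nonzero modes. The remaining term goes into the counterterm, and (3.11) follows.

We can also write the result with fermionic matrices, as in [9]. Let $\Theta^a$ and $\Lambda_a$ be odd matrices whose only nonzero anticommutators are
$$
\{\Theta^a,\Lambda_b\}=2\,\mathbf f^a{}_b ,
\tag{3.17}
$$
and omit them for a block in which $\mathbf f$ vanishes. A gauge transformation by $u(\sigma)=e^{\Lambda\eta(\sigma)}$ gives
$$
{\rm P}\exp\int d\sigma\Big(\frac1{2\pi}\Theta\zeta+\Lambda\,\partial_\sigma\eta\Big)=u(0)\,e^{\Theta\zeta_0}\,u(0)^{-1}\,e^{S}.
\tag{3.18}
$$
Insert $u(0)\Pi u(0)^{-1}$ in the supertrace, where $\Pi$ projects onto the state annihilated by all the $\Theta^a$. This plays the role of the zero-mode insertion of [9], and it leaves $\pm e^S$. Thus (3.17) and (3.12) are the commutation relations that were left undetermined there. For self-dual $\vartheta$ they reduce to $\bar f=0$ and $f=\frac14\vartheta^{mn}\sigma_m\bar\sigma_n$, the linear relation of [9].

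### 3.2 Uniqueness of the boundary state

One might suspect that other couplings or insertions could complete the same matrices $X^m$ to a different brane. We now exclude this.

Let $N$ and $\bar N$ be the left-moving charges that count $\theta$ minus $q$, and $\bar\theta$ minus $\bar d$. The fermions contribute $\frac12(N-\bar N)$ to the picture number, up to a sign convention [8]. Consider a state
$$
|\Psi\rangle=\big(W_X|B_y\rangle\big)\,|b\rangle\,|B_{\rm int}\rangle ,
\tag{3.19}
$$
where $|b\rangle$ is an arbitrary, possibly non-normalizable, state of the fermions with the same total picture number as $|B_f\rangle$. We claim that *$|\Psi\rangle$ obeys the N=2 conditions if and only if*
$$
|b\rangle=\big(\kappa_++\kappa_-(-1)^{N+\bar N}\big)\,\hat{\mathbf A}\,|B_f\rangle
\tag{3.20}
$$
*for constants $\kappa_\pm$.* The second term has gluing matrix $-\mathbf A$. It is the antibrane, made from anti-D-instantons. Since $-\mathbf A$ also covers $R$, the argument after (3.9) proves that (3.20) is sufficient.

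For necessity, we first turn the state into an operator. Let $\mathcal H$ be the left-moving fermionic Fock space, and let $L$ be its level. The $L_0-\tilde L_0$ condition says that $|b\rangle$ is level matched. At each level, $\hat{\mathbf A}|B_f\rangle$ is a nondegenerate pairing of finite-dimensional left and right spaces. Hence
$$
|b\rangle=\beta\,\hat{\mathbf A}|B_f\rangle
\tag{3.21}
$$
for a unique operator $\beta$ on $\mathcal H$ that commutes with $L$. The assumption on the picture says that $\beta$ also commutes with $N-\bar N$. In particular it is even.

Now $|\Psi\rangle=\beta|B\rangle_{\mathcal F}$, and $|B\rangle_{\mathcal F}$ obeys (3.5). The conditions on $|\Psi\rangle$ therefore give $[G^\pm_l,\beta]\,|B\rangle_{\mathcal F}=0$. Contract this with right-moving bras at fixed momentum. The bosonic and fermionic pairings are nondegenerate, so
$$
[dd(z),\beta]\,v\otimes e^{\rho}(z)w=0,\qquad [\bar d\bar d(z),\beta]\,v\otimes e^{-\rho}(z)w=0
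\tag{3.22}
$$
for every left-moving state $v$ of $y,\psi,\chi$, and for some nonzero state $w$ of the internal sector. The Laurent series $e^{\pm\rho}(z)w$ are nonzero. Comparing lowest powers of $z$, we see that $\beta$ commutes with all modes of $dd$ and $\bar d\bar d$.

The operators that commute with $\beta$ form an algebra $\mathcal C$, which also contains the $\alpha^m_l$. We say that a field is in $\mathcal C$ if all its modes are. Commuting (3.3) twice with $\alpha_1^m$ shows that $\bar\theta\bar\theta\in\mathcal C$. Commuting it once then shows that $q_\alpha\bar\theta^{\dot\alpha}\in\mathcal C$. Further commutators give, schematically,
$$
[\bar d\bar d,\bar\theta\bar\theta]\ \to\ \bar N,\qquad
[\bar d\bar d,q_\alpha\bar\theta^{\dot\alpha}]\ \to\ q_\alpha\bar d_{\dot\beta},\qquad
[q_\alpha\bar\theta^{\dot\alpha},q_\beta\bar d_{\dot\beta}]\ \to\ qq .
\tag{3.23}
$$
So $\bar N$, $N$, $q_\alpha\bar d_{\dot\alpha}$ and $qq$ are in $\mathcal C$.

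The generators do not contain an undifferentiated $\theta$, so commutators alone cannot produce $\theta\theta$. We obtain it from representation theory. Fix $l$. Suitably normalized, $(qq)_l$ and $(\theta\theta)_{-l}$ are the raising and lowering operators of an $sl_2$ algebra whose Cartan element is $-N$ plus a constant. This algebra commutes with $L-lN/2$. The eigenspaces of $L-lN/2$ are finite-dimensional, because the lowest level at given $N$ grows quadratically in $N$. They are also preserved by $\beta$.

On each eigenspace $V$, the operator $\beta$ is a highest weight vector of weight zero in the finite-dimensional $sl_2$ module ${\rm End}\,V$. Such a vector is invariant. Hence $\beta$ commutes with $(\theta\theta)_{-l}$, and $\theta\theta\in\mathcal C$.

Commuting $\theta\theta$ with $q\bar\theta$ and $q\bar d$ gives $\theta\bar\theta$ and $\theta\bar d$. We now have all sixteen products of an undotted and a dotted fermion, and their commutators give the remaining twelve bilinears. Therefore $\mathcal C$ contains the affine $so(8)$ algebra at level one.

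The space $\mathcal H$ is the Fock space of eight real, integer-moded fermions. Its even and odd parts are irreducible modules of this algebra [14]. By Schur's lemma, $\beta$ is a constant on each part. This proves (3.20).

The result covers any set of additional matrices that commute with the $X^m$ and couple only to the fermions, with any insertions that preserve the picture. Among bilinear couplings it leaves only (3.12) and the antibrane solution $\mathbf f^{-1}$, which is singular at $\vartheta=0$.

It also explains the restriction in [9], where the dotted fields are left untouched. The undotted factors of the two terms in (3.20) are linearly independent. Leaving the dotted factor unchanged therefore requires $\bar A=\pm1$. Since $|\phi_1-\phi_2|<\pi$, this means $\phi_1=\phi_2$. Self-duality is thus necessary for that ansatz.

## 4. D-branes from D-instantons in the graviphoton background

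In this section we show that (3.11) remains valid in a constant self-dual graviphoton background. We then trade the background for a configuration of fermionic matrices.

The graviphoton adds to the Lagrangian a term proportional to $q_\alpha H^{\alpha\beta}\tilde q_\beta$, with $H$ symmetric [5, 7]. This term has no derivatives, so the canonical anticommutators and the allowed boundary conditions are unchanged. The N=2 generators keep the form (3.2) and (3.3).

The equations of motion become $\tilde\partial\theta\propto H\tilde q$ and $\partial\tilde\theta\propto-Hq$. We use them to eliminate the time derivatives on the circle. The modes of $\partial\theta$ and $\tilde\partial\tilde\theta$ that enter the generators are then
$$
t_l=-l\,\theta_l+H\tilde q_{-l},\qquad \tilde t_l=-l\,\tilde\theta_l-Hq_{-l}.
\tag{4.1}
$$
This fixes our normalization of $H$. The pairs $(q,t)$ and $(\tilde q,\tilde t)$ obey the flat anticommutation relations and anticommute with each other. The vacuum is annihilated by their positive modes.

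The operator
$$
U=\exp\sum_{l\ne0}\frac1l\,q_lH\tilde q_l
\tag{4.2}
$$
satisfies $Ut_lU^{-1}=-l\theta_l$ and $U\tilde t_lU^{-1}=-l\tilde\theta_l$ for $l\ne0$. It identifies the Fock space of the background with the flat one. After this identification, $H$ survives only in $t_0=H\tilde q_0$ and $\tilde t_0=-Hq_0$. The factor of $U$ with modes $\pm l$ acts on a finite-dimensional space, so $U$ is well defined on our boundary states, level by level.

### 4.1 Boundary state in the background

The derivation of (3.9) from the Wilson loop used only the canonical relations, so it still applies. The normalization is unchanged as well. Indeed, the boundary states are neutral under $N+\tilde N$ at each oscillator level, whereas $U-1$ lowers this charge. So $U$ does not affect the vacuum coefficient, and (3.11) holds in the background.

We must check the N=2 conditions, since the generators have changed. Inserting $\theta_l=-A\tilde\theta_{-l}$ and $\tilde q_{-l}=A^Tq_l$ into (4.1), we find that on $|B\rangle_{\mathcal F}$
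$$
q_l=A^{-T}\tilde q_{-l},\qquad t_l+Cq_l=A\,\tilde t_{-l},\qquad C=-(AH+HA^T).
\tag{4.3}
$$
The matrix $C$ is symmetric. This has two consequences. First, $t'=t+Cq$ has the same anticommutators as $t$. Second, $q_\alpha C^{\alpha\beta}q_\beta=0$, so that
$$
\mathcal T=-:\!qt\!:\;=-:\!qt'\!: .
\tag{4.4}
$$
By (4.3), the pair $(q,t')$ is glued exactly as $(q,\partial\theta)$ is in flat space. Hence $\mathcal T_l=\tilde{\mathcal T}_{-l}$ on the state.

According to (3.3), the generators contain the undotted fields only through $q$, $qq$ and $\mathcal T$, multiplied by fields of the other sectors. These three obey their flat gluing conditions, and the other factors of the state have not changed. The N=2 conditions therefore hold term by term, for every $H$ and every $\vartheta$.

The matrix $C$ is the nonanticommutativity parameter of the brane. To see this, consider the correlator of nonzero modes between the vacuum bra and $|B\rangle_{\mathcal F}$. For $l>0$, the bra is annihilated by $t_{-l}$, $\tilde t_{-l}$ and $q_{-l}$. With (3.9) this gives
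$$
\langle\theta^\alpha_l\theta^\beta_{-l}\rangle=\frac1l\,H^{\beta\gamma}\langle\tilde q_{\gamma,l}\,\theta^\alpha_l\rangle=-\frac1l\,(AH)^{\alpha\beta}.
\tag{4.5}
$$
The part of $\langle\theta^\alpha(\sigma)\theta^\beta(0)\rangle$ that is symmetric in the indices is therefore $iC^{\alpha\beta}\sum_{l>0}\sin(l\sigma)/l$. Its jump at $\sigma=0$ is the point-split anticommutator,
$$
\{\theta^\alpha,\theta^\beta\}=i\pi\,C^{\alpha\beta}.
\tag{4.6}
$$
For the D3-brane without flux, $A=-1$ and $C=2H$, which is the result of [5, 7]. Equation (4.3) gives its exact dependence on the flux.

### 4.2 Nonanticommutativity from fermionic matrices

Let us return to flat space and give the D-instantons fermionic positions $\Theta^\alpha$. They commute with the $X^m$ and obey
$$
\{\Theta^\alpha,\Theta^\beta\}=4\pi i\,M^{\alpha\beta},\qquad M=H-fHf^T .
\tag{4.7}
$$
By (3.14), this is related to the parameter of (4.6) by
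$$
C=-2\,(1+f)^{-1}M\,(1+f)^{-T}.
\tag{4.8}
$$
We assume $\det M\ne0$ and use the two-dimensional graded representation of (4.7). We will show that
$$
{\rm Str\,P}\exp\int_0^{2\pi}d\sigma\Big(-iP_mX^m-\frac1\pi\zeta\mathbf f\eta+\frac1{2\pi}\Theta^\alpha\zeta_\alpha\Big)|B\rangle_{-1}
=\nu\,\zeta_{1,0}\,\zeta_{2,0}\;U|B\rangle_{\mathcal F},
\tag{4.9}
$$
where $\nu=-{\rm Str}(\Theta^1\Theta^2)\neq0$.

The right-hand side is the brane in the graviphoton background, integrated over the two fermionic translations generated by $\zeta_{\alpha,0}$. This integration is the counterpart of the factor $\delta(p_\parallel)$ in (2.5).

To prove (4.9), apply (2.6) and (2.7) to the last term in the exponent. The supertrace of $e^{\Theta\zeta_0}$ is $\nu\,\zeta_{1,0}\zeta_{2,0}$, and it removes all other occurrences of the zero modes $\zeta_{\alpha,0}$. Using (3.11), the left-hand side becomes
$$
\nu\,\zeta_{1,0}\,\zeta_{2,0}\,\exp\Big(\sum_{l\ne0}\frac1l\,\zeta_lM\zeta_{-l}\Big)|B\rangle_{\mathcal F}.
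\tag{4.10}
$$
By (3.15), on $|B\rangle_{\mathcal F}$ we have
$$
q_l=(1+f^T)\zeta_l,\qquad \tilde q_{-l}=(1-f^T)\zeta_l .
\tag{4.11}
$$
All these modes anticommute, so we may substitute (4.11) in the exponent of $U$. The exponent becomes $\sum_{l\ne0}l^{-1}\zeta_l(1+f)H(1-f^T)\zeta_{-l}$. Only the symmetric part of the matrix contributes to this sum, and that part is $M$. This proves (4.9).

The state (4.9) is annihilated by both $q_0$ and $\tilde q_0$, by (4.11). On it $t_0=\tilde t_0=0$, so the N=2 generators of the two backgrounds agree. Since $\zeta_{\alpha,0}$ commutes with these generators, (4.9) is an N=2 boundary state of the flat theory.

For a brane without flux, the exchange of a bulk graviphoton for a Clifford Wilson line at vanishing fermionic momentum is due to Ooguri and Vafa [5]. Equation (4.9) realizes this exchange in terms of D-instanton matrices, at arbitrary flux.

## 5. D$p$-brane from D$(p-2k)$-branes in the pure spinor formalism

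In this section we extend the flat-space construction to ten dimensions. The pure spinor $\lambda$ is constrained, so we do not use a bilinear in the combinations (3.10). Instead we use the identity $e^S|B_f\rangle=\hat{\mathbf A}|B_f\rangle$, which says that the spin coupling acts as a rotation of the left-movers.

The fields other than $x^m$ carry the spin current $N^{mn}-\frac12p\gamma^{mn}\theta$, where $N^{mn}$ is the Lorentz current of the ghosts [15]. Let $\Sigma(\omega)$ be the combination of its zero modes that generates the rotation $e^\omega$, in the convention used for $\hat R$ and $\hat{\mathbf A}$.

As input we take a BRST invariant boundary state $|B\rangle_{p-2k}$ of a flat half-BPS brane [11]. We assume that it is the product of the usual state for $x^m$ and a state of the remaining fields, on whose left-moving part Spin(10) acts. Choose matrices (2.3) in $2k$ transverse directions. Then
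$$
|B\rangle_p=W_X\,\exp\Sigma(-2\,{\rm artanh}\,\vartheta)\,|B\rangle_{p-2k}
\tag{5.1}
$$
is the BRST invariant boundary state of a D$p$-brane with flux $\mathcal F$. It preserves sixteen supercharges, and its normalization relative to $|B\rangle_{p-2k}$ is $\mathcal N$.

Indeed, $-2\,{\rm artanh}\,\vartheta$ is a real antisymmetric logarithm of $R$. By (2.5), the operator in (5.1) acts as $\mathcal N\hat g$, where $\hat g$ rotates all left-movers by one element of Spin(10) that covers $R$. The BRST charge is
$$
Q=\oint\lambda^\alpha\Big(p_\alpha-\tfrac12(\gamma_m\theta)_\alpha\partial x^m-\tfrac18(\gamma^m\theta)_\alpha\,\theta\gamma_m\partial\theta\Big).
\tag{5.2}
$$
It is a scalar and contains $x$ only through $\partial x$. It therefore commutes with $\hat g$ at $p_\parallel=0$, and $Q+\tilde Q$ annihilates (5.1). The same holds for the Virasoro conditions. The preserved supercharges and the gluing matrices are rotated by $\hat g$, which gives the boundary conditions with flux of [11].

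Starting from the D-instanton in type IIB, or from the D0-brane in type IIA, we obtain every flat Euclidean D$p$-brane with a constant flux of maximal rank. Fluxes of lower rank are limits, as in section 3.

## 6. Conclusions and discussions

We have expressed the D1- and D3-branes of the hybrid formalism, with arbitrary constant flux, as configurations of infinitely many D-instantons. The identity (3.11) holds for all oscillators and zero modes, and it includes the tension. The nonlinear coupling (3.12) is forced by N=2 supersymmetry, up to the exchange of brane and antibrane. The identity survives in a constant self-dual graviphoton background, and (4.9) gives the resulting nonanticommutativity the matrix origin anticipated in [9].

Our results have the following limits. The uniqueness statement concerns flat space in the hybrid formalism, with the bosonic and internal factors fixed as in (3.19). The pure spinor result takes the lower-dimensional boundary state as input, and we have not proved uniqueness there.

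We have also treated only matrices with central commutators. Fluctuations around them would require ordering prescriptions and derivative corrections to (3.12). These are the remaining ingredients for a derivation of the Seiberg–Witten map in deformed superspace along the lines of [3].
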